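\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\bullet$\vspace{0.25cm}}
\def\NN{\mathbb{N}}
\def\cF{\mathcal{F}}

\begin{document}
\title{Recurrence of exclusion processes having a positive recurrent non-reversible kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ particles follow a positive recurrent Markov chain and interact by exclusion. For a reversible chain the system is positive recurrent, and by a theorem of Liggett infinitely many particles fill the whole space. We show that both statements fail without reversibility. Two particles are always recurrent, but there is a kernel of finite range for which two particles are null recurrent and three are transient. For regular functions $\psi$, a bound $Ce^{-c\psi(t)}$ on the tail of the return time of one particle guarantees positive recurrence of $n$ particles if and only if the $n$-th iterate of $\psi$ grows faster than $\log t$. Bounded ratios between forward and backward rates guarantee it for every $n$. Even then the infinite system need not converge to total occupancy. The main tool is to observe a second class particle at the regeneration times of the other particles.
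\end{abstract}

{\it Key words}: exclusion process, non-reversible Markov chains, positive recurrence, regeneration times, second class particle, invariant measures.

\smallskip
{\it MSC 2020}: 60K35, 60J27, 60K05.

\section{Introduction}
Consider an irreducible Markov chain $X$ with jump rates $q(x,y)$ on a countably infinite set $S$. Let several particles move with these rates, a jump being cancelled whenever its target is occupied. This is the exclusion process of Spitzer \cite{spitzer}. Suppose that $X$ is positive recurrent, with invariant probability $\pi$.

When $\pi$ is reversible, the long time behaviour is well understood. By detailed balance, the system of $n$ particles is positive recurrent, with invariant probability
\begin{equation}\label{eq:product}
\nu_n(A)=\frac1{Z_n}\prod_{x\in A}\pi(x),\qquad A\subset S,\ |A|=n .
\end{equation}
Liggett \cite{lig74} proved in 1974 that from any infinite configuration the process converges to the fully occupied one. The extremal invariant measures are therefore the $\nu_n$ and the full configuration, see \cite[Theorem VIII.2.17]{ips}.

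Without reversibility there is no formula like (\ref{eq:product}), and two questions arise. Does positive recurrence of one particle imply positive recurrence of $n$ particles? When it does, is Liggett's theorem still true? As far as we know both questions have remained open, the first even for $n=2$. This paper answers them.

The first answer is negative, although something survives. We prove that for every kernel and every $m\ge1$,
\begin{equation}\label{eq:step}
\mbox{$m$ particles are positive recurrent}\quad\Longrightarrow\quad\mbox{$m+1$ particles are recurrent.}
\end{equation}
This is optimal. For each $m$ there is a kernel of finite range on $\NN$ for which $m$ particles are positive recurrent, $m+1$ are null recurrent and $m+2$ are transient.

We then find how strongly recurrent one particle has to be. Let $\tau_o$ be the return time of $X$ to a state $o$. Under a regularity assumption on $\psi$, a bound $P_o(\tau_o>t)\le Ce^{-c\psi(t)}$ forces positive recurrence of $n$ particles if and only if
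\begin{equation}\label{eq:intro}
\frac{(\psi\circ\cdots\circ\psi)(t)}{\log t}\longrightarrow\infty\qquad\mbox{($n$ factors)}.
\end{equation}
The borderline is thus an $n$-th root of the logarithm under composition. One stretched exponential moment is enough for all $n$, whereas polynomial moments of all orders are not enough for $n=2$. A sufficient condition of another kind is that the ratios $q(x,y)/q(y,x)$ be bounded.

The second answer is also negative. We give a nearest neighbour kernel on a half-ladder for which all the $\nu_n$ exist, but increase to an invariant measure with infinitely many holes.

To prove (\ref{eq:step}) and the sufficiency of (\ref{eq:intro}), we cut the path of $m$ particles into i.i.d.\ life cycles. From the beginning of a cycle, an additional particle has a uniformly positive chance of coming back before it meets the others, however far away it starts. If it does meet them, the harm done is at most exponential in the length of the current cycle. The counterexamples show that this exponential loss really occurs. One particle sits on the exit which a second one would normally take, and so lets it travel to a trap that is almost inaccessible to a single particle.

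Earlier work on invariant measures uses additional structure. Jung \cite{jung} lists the reversible positive recurrent case among the few asymmetric cases with a complete classification, and treats further reversible kernels. For translation invariant kernels see Liggett \cite{lig76}, Bramson, Liggett and Mountford \cite{blm} and Bramson and Liggett \cite{bl}. Our half-ladder is the restriction to a half-line of a two-lane model studied by Amir, Bahadoran, Busani and Saada \cite{abbs}, and we use its particle-hole symmetry. That hard core interaction can reverse a current is known in physics, see Der\'enyi and Vicsek \cite{dv}. Recurrence of finite exclusion systems is studied by Malyshev, Menshikov, Popov and Wade \cite{mmpw} and by Popov \cite{popov} in a different setting: the particles carry their own nearest neighbour rates on $\mathbb Z$, and the gaps form a Jackson network. The tools we borrow are classical, namely the graphical construction \cite{harris}, the basic coupling \cite{lig76}, and the cycle formula and Foster's criterion \cite{asmussen}.

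Section 2 fixes notation and collects elementary estimates. The results on finite systems are stated in Section 3 and proved in Sections 4 to 6. Section 7 deals with the infinite system, and Section 8 with what is left open.

\section{Notation}
A {\it kernel} on $S$ is a family $q(x,y)\ge0$ with $q(x,x)=0$ and $q(x):=\sum_yq(x,y)\le1$, such that the edges $x\to y$ of positive rate form a strongly connected graph. In other words, it is the off-diagonal part of an irreducible stochastic matrix. The {\it $n$-particle system} is the chain $(A_t)_{t\ge0}$ on the $n$-element subsets of $S$ with generator
$$L_ng(A)=\sum_{x\in A,\ y\notin A}q(x,y)\,[g(A^{x,y})-g(A)],\qquad A^{x,y}=(A\setminus\{x\})\cup\{y\}.$$
Its total jump rate is at most $n$. For $n=1$ we write $X$ and $L$. Invariant probabilities, when they exist, are denoted by $\nu_n$, and by $\pi$ for $X$.

For any of these chains, $\tau_G$ is the first jump time at which it lands in the set $G$. So $\tau_G$ is an entrance time or a return time, according to the starting point. An irreducible chain is recurrent if some finite set is reached almost surely from every state. It is positive recurrent if the expected fraction of $[0,t]$ spent in some finite set does not tend to $0$. The letters $c,C$ denote positive constants which may change from line to line.

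\subsection{On the graphical construction}
Attach to each edge $x\to y$ an independent Poisson clock of rate $q(x,y)$. When it rings, a particle at $x$ moves to $y$ if $y$ is vacant. We shall use three facts.
\begin{itemize}
\item[(G1)] Let $u\in A$ and $v\notin A$ be joined by a simple path from $u$ to $v$. Then $A$ can be turned into $A^{u,v}$ by using each edge of the path once. Indeed, move the last particle on the path to $v$, and repeat with the part of the path that ends at the site just vacated. In particular the $n$-particle system is irreducible.
\item[(G2)] If two systems use the same clocks and $B_0\subset A_0$, then $B_t\subset A_t$ for all $t$. Hence recurrence and positive recurrence pass from $n+1$ particles to $n$ particles.
\item[(G3)] A feasible sequence of jumps with rates $r_1,\dots,r_k$ is the sequence of the first $k$ jumps with probability at least $\prod_j(r_j/n)$. Given this event, its mean duration is at most $\sum_j1/r_j$.
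\end{itemize}
The next estimate limits the time for which a particle can be blocked. Put $c_n=e^nn!$.

\begin{prop}\label{prop:hold}
Let $v_0\to\cdots\to v_k$, $k\le n$, be a simple path, and let $\varrho$ be the product of its rates. Suppose that the $n$-particle system has a particle at $v_0$.
\begin{enumerate}
\item If one of $v_1,\dots,v_k$ is vacant, this particle jumps within one unit of time with probability at least $\varrho/c_n$. This remains true if clocks outside the path are switched off during deterministic time intervals.
\item If $k=n$, its mean sojourn time at $v_0$ is at most $c_n/\varrho$. It leaves by a given edge of rate $r$ with probability at most $rc_n/\varrho$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v_j$ be the first vacant site. With probability at least $e^{-n}\varrho/j!$, the jumps during one unit of time are exactly $v_{j-1}\to v_j,\dots,v_0\to v_1$, in this order. If $k=n$ there is always a vacancy, so the sojourn time is dominated by a geometric variable of mean $c_n/\varrho$. The expected number of rings of a clock of rate $r$ during the sojourn is $r$ times its mean length.
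\end{proof}

\subsection{On the tails of life cycles}
\begin{defin}
A continuous non-decreasing function $\psi:[0,\infty)\to[1,\infty)$ is admissible if it tends to infinity and, for some constant $K$,
$$\psi(t\psi(t))\le K\psi(t),\qquad t\ge0 .$$
A chain has $\psi$-tails if for some state $o$ and some $c,C>0$ we have $P_o(\tau_o>t)\le Ce^{-c\psi(t)}$ for all $t$.
\end{defin}

Let $\psi$ be admissible, and write $\psi_n$ for its $n$-th iterate. For every $a>1$ we have $\psi(at)\le K\psi(t)$ for large $t$. Thus $\psi(t)=t^{o(1)}$, and $\psi_{n+1}(t)\le\psi_n(t)$ for large $t$. Induction on $n$ also gives
\begin{equation}\label{eq:iter}
\psi_n(t\psi(t))\le K\psi_n(t)\qquad\mbox{for large }t .
\end{equation}
In particular every $\psi_n$ is admissible.

\begin{prop}\label{prop:set}
Let $\psi$ be admissible, and let $G$ be a non-empty finite set of states of an irreducible chain. If $P_g(\tau_G>t)\le Ce^{-c\psi(t)}$ for all $g\in G$ and all $t$, then the chain has $\psi$-tails.
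\end{prop}

\begin{proof}
Fix $o\in G$. The successive visits to $G$ form a finite irreducible chain, so
$$P_o(\tau_o>Nt)\le Ce^{-cN}+CNe^{-c\psi(t)}.$$
Taking $N=\lfloor\psi(t)\rfloor$ and $T=t\psi(t)$ gives $P_o(\tau_o>T)\le Ce^{-c\psi(T)}$. Every $T\ge0$ is of this form.
\end{proof}

\section{The recurrence theorems}
We begin with what can be said for an arbitrary kernel.

\begin{theo}\label{theo:type}
Let $m\ge1$.
\begin{enumerate}
\item For every kernel, if the $m$-particle system is positive recurrent, then the $(m+1)$-particle system is recurrent.
\item There is a kernel on $\NN$, with $q(x,y)=0$ for $|x-y|>2m+8$, whose $n$-particle system is positive recurrent for $n\le m$, null recurrent for $n=m+1$ and transient for $n\ge m+2$.
\end{enumerate}
\end{theo}

The second theorem identifies the tail bounds for one particle which exclude this behaviour.

\begin{theo}\label{theo:tail}
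Let $\psi$ be admissible and $n\ge2$. The following are equivalent.
\begin{itemize}
\item[(i)] For every kernel such that $X$ has $\psi$-tails, the $n$-particle system is positive recurrent.
\item[(ii)] $\psi_n(t)/\log t\to\infty$ as $t\to\infty$.
\end{itemize}
If (ii) holds and $X$ has $\psi$-tails, then the $n$-particle system has $\psi_n$-tails.
\end{theo}

\begin{cor}
If $E_o\exp(\tau_o^\gamma)<\infty$ for some $\gamma>0$, then all finite systems are positive recurrent. There is a kernel with $E_o\tau_o^p<\infty$ for every $p>0$ whose two-particle system is null recurrent.
\end{cor}

\begin{proof}
The function $\psi(t)=\exp\sqrt{\log(1+t)}$ is admissible and is $o(t^\gamma)$. It satisfies (ii) for every $n$, since $\psi_n(t)\ge\exp((\log t)^{2^{-n}})$. The function $\psi(t)=\log^2(e+t)$ is admissible and violates (ii) for $n=2$. Apply Theorem \ref{theo:tail} and item 1 of Theorem \ref{theo:type}.
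\end{proof}

\begin{ex}{\rm
The conditions (ii) for different $n$ are all distinct. Define $\alpha$ by $\alpha(t)=t$ on $[0,1]$ and $\alpha(e^t)=\alpha(t)+1$ for $t\ge0$. This is a concave $C^1$ bijection of $[0,\infty)$ whose derivative tends to $0$. For $0<\theta<1$ let
$$\psi(t)=\alpha^{-1}(\alpha(t\vee e)-\theta)$$
be the fractional iterate of order $\theta$ of the logarithm. For large $u$ we have $\psi'(u)\le1$ and $\psi(e^u)=e^{\psi(u)}$, and $u-\psi(u)\to\infty$. It follows successively that $\psi(u)=o(u)$, that $\psi(u)\le\sqrt u$ and that $\psi'(u)\le\psi(u)/u\le u^{-1/2}$. With $u=\log t$ we get
$$\log\psi(t\psi(t))-\log\psi(t)=\psi(u+\psi(u))-\psi(u)\le1,$$
so $\psi$ is admissible. For large $t$, $\psi_n$ is the iterate of order $n\theta$. Since iterates of positive order are $o(u)$, condition (ii) holds exactly when $n<1/\theta$.}
\end{ex}

No tail condition is needed when every jump can be undone at a comparable rate.

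\begin{theo}\label{theo:ratio}
Suppose that $X$ is positive recurrent and that, for some $\delta\in(0,1]$, $q(y,x)\ge\delta q(x,y)$ for all $x,y$. Then every finite system is positive recurrent, and for all $o,x\in S$,
$$\nu_n\{A:x\in A\}\le\delta^{1-n}\,\pi(x)/\pi(o).$$
\end{theo}

\section{Proof of Theorem \ref{theo:type}}
Suppose that the $m$-particle system is positive recurrent. By (G2), so is $X$. Fix an $m$-element set $D$ and a site $o$. In the following proposition, $B$ is an $m$-particle system, $X$ is independent of $B$, and
$$\sigma=\inf\{t\ge0:X_t\in B_t\}.$$

\begin{prop}\label{prop:meet}
There are finite sets $F'\supset F\supset D\cup\{o\}$ and a number $p_0>0$ such that, $\tau$ being the entrance time of $X$ into $F$,
$$P_{D,y}(\sigma>\tau,\ B_\tau\subset F)\ge p_0\qquad\mbox{for all }y\notin F'.$$
\end{prop}

\begin{proof}
The numbers $\nu_m\{B:x\in B\}$, $x\in S$, are less than $1$ and have sum $m$. Their supremum is therefore $1-8\beta$ for some $\beta>0$. Choose a finite $F\supset D\cup\{o\}$ with $\nu_m\{B:B\not\subset F\}\le\beta$.

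Start $B$ from $\nu_m$ and $X$ from $y\notin F$. Given $X$, the set $B_\tau$ has law $\nu_m$. Hence
$$P(B_\tau\not\subset F)\le\beta,\qquad P(\sigma=\tau)\le P(X_\tau\in B_\tau)\le1-8\beta .$$
On $\{\sigma<\tau\}$, start a one-particle system $X'$ at time $\sigma$ from the site $X_\sigma\in B_\sigma\setminus F$, using the clocks of $B$. By (G2), $X'_t\in B_t$ for $t\ge\sigma$. Given the past at time $\sigma$, the continuations of $X$ and $X'$ are independent and have the same law, and their entrance times into $F$ have no atoms. So with conditional probability $1/2$ the chain $X'$ enters $F$ strictly later than $X$, and then $B_\tau\not\subset F$. This shows that $P(\sigma<\tau)\le2\beta$. Altogether
$$P(B_0\subset F,\ \sigma>\tau,\ B_\tau\subset F)\ge4\beta .$$
Thus $P_{D_y,y}(\sigma>\tau,\ B_\tau\subset F)\ge4\beta$ for some $D_y\subset F$.

For each of the finitely many $m$-element subsets of $F$, fix a sequence of jumps leading to it from $D$. Let $F'$ consist of $F$ and all sites used in these sequences. With probability bounded below uniformly in $y$, the system $B$ performs the sequence leading to $D_y$ before $X$ jumps. If $y\notin F'$, no meeting occurs meanwhile. The Markov property gives the claim.
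\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:type}, item 1.}
Start the $(m+1)$-particle system $A$ anywhere, and run $B$ from an $m$-element subset of $A_0$ with the same clocks. Then $A_t=B_t\cup\{Y_t\}$, where $Y$ is the second class particle. A {\it collision} is a ring on an edge between $Y$ and a site of $B$, in either direction. The set $A$ does not change at a collision.

Between collisions, $Y$ moves freely and reads other clocks than $B$. From any stopping time on, let $X$ start at $Y$, obey the clocks up to and including the next collision, and use fresh randomness afterwards. Then $B$ and $X$ evolve independently, the collision occurs at their meeting time $\sigma$, and $X=Y$ before $\sigma$.

Let $\cF$ be the finite set of configurations contained in $F'$. Until $A$ enters $\cF$ we perform successive {\it trials}. The first begins at the first time $R_1$ at which $B=D$. The $k$-th trial ends at the first time $R'_k>R_k$ at which a collision occurs or $Y$ enters $F$. The next begins at
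$$R_{k+1}=\inf\{t\ge R'_k:B_t=D\}.$$
These times are finite because $X$ and $B$ are recurrent. If $A_{R_k}\notin\cF$, then $Y_{R_k}\notin F'$. By Proposition \ref{prop:meet}, each trial therefore ends with $A_{R'_k}\in\cF$ with conditional probability at least $p_0$. So $\cF$ is reached almost surely.
\end{proof}

We turn to the example. Put
$$\varepsilon_i=\frac1{i+3},\quad c_*=2^{m+2}c_{m+2},\quad\eta=\frac1{2c_*},\quad\Lambda=8m+12,\quad i_k=\Lambda^k,\quad T_k=e^{Mi_k},$$
where $M$ will be chosen in Proposition \ref{prop:convoy}. The sites are arranged in columns. Column $i\ge0$ contains $s_i,x_i,y_i^1,\dots,y_i^m$ and $h_i$. For $k\ge1$, column $i_k$ also contains a {\it trap} $z_k$. The edges are the following.
$$
\begin{array}{c|l}
\mbox{rate}&\mbox{edges}\\ \hline
1/2& x_i\to y_i^1\to\cdots\to y_i^m,\qquad h_{i+1}\to h_i,\qquad h_0\to s_0\\
\varepsilon_i& s_i\to h_i,\qquad y_i^m\to h_i,\qquad x_i\to s_{i+1},\qquad s_i\to z_k\ \mbox{ if }i=i_k\\
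\eta\varepsilon_i& s_i\to x_i,\qquad y_i^m\to y_{i+1}^1\\
1/T_k& z_k\to h_{i_k}
\end{array}
$$
This is a kernel. Numbering the sites column by column gives range at most $2m+8$. For large $i$, a particle at $x_i$ is unlikely to go on to $s_{i+1}$ unless $m$ others fill the sites $y_i^j$.

\begin{prop}\label{prop:occ}
Start $n\le m+2$ particles in column $0$. For every site $v$ of a column $i\ge m+2$ which is not a trap,
\begin{equation}\label{eq:occ}
E\int_0^t1_{\{v\in A_s\}}\,ds\le Ct\,(i+3)2^{-i}.
\end{equation}
Moreover, the $m$-particle system is positive recurrent for every $M>0$.
\end{prop}

\begin{proof}
From $v$, go to $h_i$ without using an edge of rate $\eta\varepsilon_i$ or a trap, and continue to $h_{i-1},h_{i-2},\dots$. Among the first $n$ edges of this path at most one has rate $\varepsilon_i$, and the others have rate $1/2$. By Proposition \ref{prop:hold}, each sojourn at $v$ has conditional mean at most $c_*/\varepsilon_i$.

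A particle coming from column $i-1$ arrives at $s_i$ or at $y_i^1$. To reach column $i+1$ before going back, it must take the edge $s_i\to x_i$ in the first case, and the edge $y_i^m\to y_{i+1}^1$ in the second. This has conditional probability at most $c_*\eta=1/2$. The expected number of all jumps up to time $t$ is at most $nt$. So the expected number of entrances from column $i-1$ into column $i$ is at most $Ct2^{-i}$. Each entrance produces at most one visit to $v$, and (\ref{eq:occ}) follows.

Now let $n=m$. The path $x_i\to y_i^1\to\cdots\to y_i^m$ has $m$ edges of rate $1/2$. Hence a particle at $x_i$ moves to $s_{i+1}$ with conditional probability at most $c_*\varepsilon_i$. The site $s_{i+1}$ is entered only from $x_i$, and $x_i$ only from $s_i$. So for $i\ge1$ the expected number of arrivals at $s_i$ up to time $t$ is at most $Ct\,c_*^i/i!$. A sojourn at $z_k$ has conditional mean at most $c_*T_k$, and
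$$\sum_kT_k\,c_*^{i_k}/i_k!<\infty .$$
Together with (\ref{eq:occ}), this gives a finite set of sites which contains all particles during an expected fraction at least $1/2$ of $[0,t]$, for every $t$.
\end{proof}

With one more particle the traps become much easier to reach.

\begin{prop}\label{prop:convoy}
One can choose $M$ such that for all large $k$ there are $\Delta_k,p_k>0$, with $\Delta_k/p_k\le T_k^{1/2}$, having the following property. From every configuration of $m+1$ particles which lies in the columns $0,\dots,i_{k+1}$ and avoids $z_k$ and $z_{k+1}$, the trap $z_{k+1}$ is reached within time $\Delta_k$ with probability at least $p_k$.
\end{prop}

\begin{proof}
Write $i=i_{k+1}$ and $U_j=\{s_j,y_j^1,\dots,y_j^m\}$. We prescribe a sequence of jumps leading through $U_0,U_1,\dots,U_i$. Take $k$ so large that $\eta\varepsilon_i\ge1/T_{k-1}$.

First pair the occupied sites outside $U_0$ with the vacant sites of $U_0$. Each pair is joined by a simple path which goes down the sites $h_j$, if necessary, and then follows the cycle
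$$h_0\to s_0\to x_0\to y_0^1\to\cdots\to y_0^m\to h_0 .$$
This path has at most $i+2m+3$ edges. At most two of them have a rate different from $1/2$, and those rates are at least $1/T_{k-1}$. By (G1) and (G3), we obtain a sequence leading to $U_0$ which has probability at least
$$(2m+2)^{-(m+1)(i+2m+3)}\;T_{k-1}^{-2m-2}.$$

To pass from $U_j$ to $U_{j+1}$, perform $s_j\to x_j$ and $x_j\to s_{j+1}$. Then, $m$ times in a row, perform $y_j^m\to y_{j+1}^1$ and carry out jumps of rate $1/2$ until none is possible. This makes $m^2+2$ jumps. Whenever we prescribe a jump of rate $\varepsilon_j$ or $\eta\varepsilon_j$, no jump of rate $1/2$ is possible, so the total jump rate is at most $3(m+1)\varepsilon_j$. Each prescribed jump thus has conditional probability at least $\eta/(3m+3)$, whatever $j$ is. The same holds for the final jump $s_i\to z_{k+1}$.

The whole sequence has at most $Ci$ jumps, all of rate at least $1/T_{k-1}$. By (G3) and Markov's inequality we may take
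$$\Delta_k=Ci\,T_{k-1},\qquad p_k=e^{-\gamma i}\,T_{k-1}^{-2m-2},$$
where $C$ and $\gamma$ depend on $m$ only. Let $M=4\Lambda(\gamma+1)$. For large $k$,
$$\log(\Delta_k/p_k)\le(\gamma+1)\Lambda i_k+(2m+3)Mi_k/\Lambda=Mi_k/2 .$$
\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:type}, item 2.}
Start $m+2$ particles in column $0$. Let $\zeta_k$ be the first time at which some trap $z_j$ with $j\ge k$ is occupied, and put $t_k=T_k^{3/4}$.

Fix a large $k$. Call a time $s<\zeta_{k+1}$ {\it favourable} if $A_s$ lies in the columns $0,\dots,i_{k+1}$. At most one particle is at $z_k$, so at such a time $A_s$ contains a configuration to which Proposition \ref{prop:convoy} applies. By (G2), $\zeta_{k+1}\le s+\Delta_k$ with conditional probability at least $p_k$. Cover the favourable times by successive intervals of length $\Delta_k$, each beginning at the first favourable time not yet covered. The expected number of intervals is at most $1/p_k$.

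At any other time before $\zeta_{k+1}$, some particle is beyond column $i_{k+1}$ and not in a trap. By (\ref{eq:occ}),
$$P(\zeta_{k+1}>t_k)\le\frac{E(\zeta_{k+1}\wedge t_k)}{t_k}\le T_k^{-1/4}+C\sum_{i>i_{k+1}}(i+3)2^{-i}.$$
This is summable in $k$. So is the probability that the clock of $z_k\to h_{i_k}$ rings during $[0,t_k]$, which is at most $T_k^{-1/4}$. By the Borel--Cantelli lemma, almost surely for all large $k$ we have $\zeta_k\le t_{k-1}$, and the trap $z_j$ entered at time $\zeta_k$ stays occupied until $t_j\ge t_k$. Hence throughout $[t_{k-1},t_k]$ some trap of index at least $k$ is occupied. The $(m+2)$-particle system is therefore transient.

By Proposition \ref{prop:occ} and item 1, the $(m+1)$-particle system is recurrent. By item 1 again, it cannot be positive recurrent. The other values of $n$ follow from (G2).
\end{proof}

\section{Proof of Theorem \ref{theo:tail}}
Under (ii) we have $\psi_m(t)/\log t\to\infty$ for all $m\le n$, and a chain with $\psi_m$-tails is then positive recurrent. So the implication (ii)$\Rightarrow$(i) and the last assertion of the theorem follow by induction from the next proposition.

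\begin{prop}
Suppose that $\psi_{m+1}(t)/\log t\to\infty$, that $X$ has $\psi$-tails and that the $m$-particle system has $\psi_m$-tails. Then the $(m+1)$-particle system has $\psi_{m+1}$-tails.
\end{prop}

\begin{proof}
Let $o$ and $D$ be states at which the two tail bounds hold. We use $F,F',\cF$ and the trials of Section 4.

{\it A height function.} Choose $a>0$ with $b:=E_oe^{a\psi(\tau_o)}<\infty$. Put
$$H(o)=1,\qquad H(y)=E_ye^{a\psi(\tau_o)}\quad(y\ne o),\qquad\Phi(A)=\sum_{x\in A}H(x).$$
Conditioning on the first jump gives $\sum_zq(o,z)H(z)\le b$, and $\sum_zq(y,z)H(z)\le q(y)H(y)$ for $y\ne o$. So $H$ is finite, $H(X)$ is a supermartingale until $X$ reaches $o$, and $L_n\Phi\le b\Phi$ for every $n$. The maximal inequality and Markov's inequality give, for $\ell,t>0$, $y\ne o$ and any finite $A$,
\begin{align}
P_A\Big(\sup_{s\le\ell}\Phi(A_s)>e^{(b+1)\ell}\Phi(A)\Big)&\le e^{-\ell},\label{eq:a}\\
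P_y\Big(\sup_{s\le\tau_o}H(X_s)>e^\ell H(y)\Big)&\le e^{-\ell},\label{eq:b}\\
P_y(\tau_o>t)&\le H(y)e^{-a\psi(t)}.\label{eq:c}
\end{align}

{\it Choice of scales.} For large $t$ define $\ell,N,\lambda,T$ by
$$(2b+7)\,\ell\,\psi_m(\ell)=a\psi(t),\qquad N=\lfloor\psi_m(\ell)\rfloor,\qquad\lambda=(b+3)\ell,\qquad T=t\psi(t).$$
Then $\ell\to\infty$, $N\le\ell\le t$, and
\begin{equation}\label{eq:scales}
(N+1)\lambda+\ell\le a\psi(t),\qquad2\ell+N(t+\ell)\le T .
\end{equation}
Repeated use of (\ref{eq:iter}) gives
\begin{equation}\label{eq:N}
\psi_{m+1}(T)\le K\psi_m(\psi(t))\le K^3\psi_m(\ell)\le CN .
\end{equation}
In particular $\log T=o(N)$.

{\it The life cycles of $B$.} Start from $A_0\in\cF$ and $B_0\subset A_0$. Let $J$ be the first jump time of $A$. We let $R_1$ be the first time from $J$ on at which $B=D$, and perform trials until $\tau_\cF$. Cut the path of $B$ into cycles at its successive entrances into $D$, the first cycle beginning at time $0$. Each of the finitely many possible $B_0\ne D$ is visited during a cycle from $D$ with positive probability. So the first cycle satisfies the same tail bound as the others, up to a constant.

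Let $\Gamma$ be the event that $J\le\ell$, that $\Phi(A)\le e^{2\lambda}$ on $[0,2\ell]$, and that every cycle beginning in $[0,T]$ has length at most $\ell$ and satisfies $\Phi(B)\le e^{(b+2)\ell}$ throughout. The expected number of these cycles is at most $1+mT$. By (\ref{eq:a}),
$$P(\Gamma^c)\le Ce^{-c\ell}+(1+mT)(Ce^{-cN}+e^{-\ell})\le Ce^{-cN}.$$

{\it The trials.} Call the $k$-th trial {\it bad} if $\Phi(A_{R_k})\le e^{(k+1)\lambda}$ and one of the following occurs:
\begin{itemize}
\item the free chain $X$ of this trial needs more than time $t$ to enter $F$;
\item up to and including that entrance, $H(X)$ exceeds $e^\ell$ times its initial value;
\item $\Phi(A)$ exceeds $e^{(b+1)\ell}\Phi(A_{R'_k})$ during $[R'_k,R'_k+\ell]$.
\end{itemize}
Recall that $o\in F$. By (\ref{eq:a})--(\ref{eq:scales}), each of the first $N$ trials is bad with probability at most $3e^{-\ell}$.

Suppose that $\Gamma$ holds and that none of these trials is bad. We claim that for every $k\le N$ for which the $k$-th trial takes place,
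$$R_k\le2\ell+(k-1)(t+\ell),\qquad\Phi(A_{R_k})\le e^{(k+1)\lambda}.$$
For $k=1$ this follows from the definition of $\Gamma$. If it holds for $k$, then $R'_k\le R_k+t\le T$. Since $A$ does not change at a collision,
$$\Phi(A_{R'_k})\le e^{(b+2)\ell}+e^\ell e^{(k+1)\lambda}\le e^{2\ell}e^{(k+1)\lambda}.$$
The current cycle of $B$ ends within time $\ell$, so $R_{k+1}\le R'_k+\ell$. Hence $\Phi(A_{R_{k+1}})\le e^{(k+2)\lambda}$, which proves the claim.

On this event, $\tau_\cF>T$ is possible only if $N$ trials take place and none ends in $\cF$. Thus, by (\ref{eq:N}),
$$P_{A_0}(\tau_\cF>T)\le Ce^{-cN}+3Ne^{-\ell}+(1-p_0)^N\le Ce^{-c\psi_{m+1}(T)}.$$
It remains to apply Proposition \ref{prop:set}.
\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:tail}, (i)$\Rightarrow$(ii).}
Suppose that $\psi_n(T)\le Q\log T$ for some constant $Q$ and arbitrarily large $T$. For such a $T$ put
$$t_n=T,\qquad t_j=\psi(t_{j+1})\quad(0\le j<n),\qquad r=e^{-t_0/(2nQ)}\ge T^{-1/(2n)}.$$
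Choose a sequence of such values $T\to\infty$ along which $n\le t_0\le\cdots\le t_n$ and $\sum_T\sqrt r\le1$. Constants below do not depend on $T$.

The state space consists of a root $o$ and one branch for each $T$. A branch is a directed line, made of consecutive segments $I_1,\dots,I_{n-1}$ with $|I_j|=\lceil t_j\rceil$ and of a last site $y_n$, together with side sites $y_1,\dots,y_{n-1}$. From $o$ a particle jumps to the first site of the line at rate $r$. From a site of $I_j$ it jumps to the next site of the line at rate $1/2$, and to $y_j$ at rate $1/2$. From $y_j$, $1\le j\le n$, it jumps to $o$ at rate $1/t_j$.

{\it One particle has $\psi$-tails.} A cycle from $o$ passes through the site $y_j$ of a given branch with probability at most
$$\frac r{q(o)}\,2^{-(t_1+\cdots+t_{j-1})}\le C\sqrt r\,e^{-ct_{j-1}}=C\sqrt r\,e^{-c\psi(t_j)}.$$
For $j=1$ we have used the definition of $r$. Given the route, the length of the cycle is a sum of independent exponential times: one of mean $1/q(o)$, at most $2nt_j$ of mean $1$, and one of mean $t_j$. It exceeds $t$ with probability at most $Ce^{-ct/t_j}$.

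Define $u$ by $u\psi(u)=t$. Distinguishing $s\ge u$ from $s<u$, we see that
$$\psi(s)+t/s\ge\psi(u)\ge\psi(t)/K\qquad\mbox{for all }s>0 .$$
Taking $s=t_j$ and summing over $j$ and over the branches gives $P_o(\tau_o>t)\le Ce^{-c\psi(t)}$.

{\it The $n$-particle system is not positive recurrent.} Let $D$ consist of the first $n$ sites of the line of the first branch, and fix another branch, with parameter $T$. Move the particles of $D$ one at a time, the foremost first, along their line and through $o$ to the first $n$ sites of the line of branch $T$. This uses $n$ jumps of rate $r$. The number and the rates of the other jumps do not depend on $T$. By (G3) the sequence has probability at least $cr^n\ge cT^{-1/2}$. It does not revisit $D$.

Restart time at the end of this sequence, and let $\zeta$ be the first time at which the site $y_n$ of this branch is occupied. For a constant $\Theta$, let $G$ be the event that, for each $j<n$, the clock of $y_j\to o$ is silent during $[0,\Theta t_j]$. Then $P(G)=e^{-(n-1)\Theta}$. For each particle and each $j<n$, let $e_j$ be the minimum of $\zeta$ and the first time at which this particle leaves $I_1\cup\cdots\cup I_j$.

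Before $\zeta$, a particle on the line has a vacancy at most $n$ steps ahead of it. Conditioning on $G$ only switches off clocks outside the line. So item 1 of Proposition \ref{prop:hold} gives
$$E(e_j\mid G)\le2^nc_n\cdot2nt_j .$$
By Markov's inequality we can fix $\Theta$, depending on $n$ only, so that with conditional probability at least $1/2$ we have $e_j\le\Theta t_j$ for all particles and all $j<n$.

Suppose that this event and $G$ occur. A particle whose first exit from the line is a jump to $y_j$, $j<n$, before $\zeta$ makes this jump by time $\Theta t_j$, and stays at $y_j$ until that time. So each of the $n-1$ side sites removes at most one of the $n$ particles. Some particle therefore stays on the line until $\zeta$, and for this particle $\zeta=e_{n-1}<\infty$. Consequently $y_n$ is reached before the return to $D$ with probability at least $e^{-(n-1)\Theta}/2$.

From time $\zeta$ on, $y_n$ remains occupied for a mean time of at least $T$. Altogether $E_D\tau_D\ge cT^{1/2}$. As $T$ is arbitrarily large, $E_D\tau_D=\infty$.
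\end{proof}

\section{Proof of Theorem \ref{theo:ratio}}
\begin{proof}
Let $f:S\to[0,1]$. Put $V(o)=0$ and $V(x)=E_x\int_0^{\tau_o}f(X_s)\,ds$ for $x\ne o$. Conditioning on the first jump, and using the cycle formula $\pi(f)=\pi(o)q(o)E_o\int_0^{\tau_o}f(X_s)\,ds$, we get
$$LV=-f+\frac{\pi(f)}{\pi(o)}\,1_{\{o\}}.$$
With weights $w_k=\delta^{k-1}$, define
$$W(A)=\min\sum_{k=1}^nw_kV(x_k),$$
the minimum being taken over all enumerations $x_1,\dots,x_n$ of $A$. It is attained when $V(x_1)\le\cdots\le V(x_n)$. For this enumeration, $W(A^{x_k,y})\le W(A)+w_k(V(y)-V(x_k))$. Adding and subtracting the blocked jumps gives
$$L_nW(A)\le\sum_kw_kLV(x_k)-\sum_{k<l}\big[w_kq(x_k,x_l)-w_lq(x_l,x_k)\big]\big[V(x_l)-V(x_k)\big].$$
Both brackets are non-negative, the first because $w_l\le\delta w_k$. Hence
$$L_nW(A)\le\frac{\pi(f)}{\pi(o)}-\delta^{n-1}\sum_{x\in A}f(x).$$
Since $W\ge0$, Dynkin's formula with localization yields
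$$\limsup_{t\to\infty}\frac1t\,E\int_0^t\sum_{x\in A_s}f(x)\,ds\le\delta^{1-n}\frac{\pi(f)}{\pi(o)}.$$
If $f$ is the indicator of the complement of a large finite set, the right side is less than $1$. This proves positive recurrence. The choice $f=1_{\{x\}}$ then gives the bound on $\nu_n$.
\end{proof}

\section{Application to the infinite system}
Under the condition
\begin{equation}\label{eq:feller}
\sup_y\sum_xq(x,y)<\infty,
\end{equation}
the exclusion process is a Feller process on the space of all subsets of $S$, and the basic coupling preserves inclusion \cite[Chapter VIII]{ips}. The kernels of Theorem \ref{theo:type} satisfy (\ref{eq:feller}). For them, the measures $\nu_n$ with $n>m$ in Liggett's classification do not exist. We now show that the classification can fail even when all the $\nu_n$ exist.

Let $S=\{0,1,\dots\}\times\{+,-\}$ and $0<\kappa<1$. The non-zero rates are, for $i\ge0$,
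$$q((i,\pm),(i+1,\pm))=q((i,\pm),(i,\mp))=\frac{1\pm\kappa}4,\qquad q((i+1,\pm),(i,\pm))=\frac{1\mp\kappa}4 .$$
For $x=(i,\pm)$ write $\bar x=(i,\mp)$.

\begin{theo}
For this kernel every finite system is positive recurrent, and the following hold.
\begin{enumerate}
\item The $\nu_n$ increase stochastically to an invariant measure $\nu_\infty$, under which there are almost surely infinitely many particles and infinitely many holes. The mean number of particles in each pair $\{x,\bar x\}$ is at most $1$.
\item For every initial configuration $A\ne S$ and every site $x$,
$$\limsup_{t\to\infty}P_A(x\in A_t)\le1-\pi(\bar x)<1 .$$
\end{enumerate}
\end{theo}

\begin{proof}
The positive function $V(i,\pm)=i+1\pm\kappa$ satisfies $LV=-\kappa^2/2$ for $i\ge1$. By Foster's criterion $X$ is positive recurrent. Theorem \ref{theo:ratio} applies with $\delta=(1-\kappa)/(1+\kappa)$.

Put $A^*=\{\bar x:x\notin A\}$. A jump $x\to y$ of $A$ is a jump $\bar y\to\bar x$ of $A^*$, and $q(x,y)=q(\bar y,\bar x)$. So the involution $A\mapsto A^*$ preserves the dynamics. Write $\nu^*$ for the image of a measure $\nu$ under this map.

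Choose $A\subset A'\subset B^*$ with $|A|=n$, $|A'|=n+1$ and $|B|=k$. Couple the three processes and let $t\to\infty$. In the stochastic order we obtain $\nu_n\le\nu_{n+1}\le\nu_k^*$. Hence $\nu_n$ has a weak limit $\nu_\infty$, which is invariant by the Feller property, and
$$\nu_n\le\nu_\infty\le\nu_k^*\qquad\mbox{for all }n,k .$$
So under $\nu_\infty$ there are at least $n$ particles and at least $k$ holes, for all $n$ and $k$. Letting $k\to\infty$ gives $\nu_\infty\le\nu_\infty^*$, and therefore $\nu_\infty\{x\in A\}\le1-\nu_\infty\{\bar x\in A\}$.

Finally, if $y\notin A$ then $A\subset\{\bar y\}^*$. The coupling gives $P_A(x\in A_t)\le1-P_{\bar y}(X_t=\bar x)$, and item 2 follows.
\end{proof}

\section{Final remarks}
By (G2) and Theorem \ref{theo:type}, as $n$ grows the systems of a positive recurrent kernel are first positive recurrent, then possibly null recurrent, then possibly transient. The last phase cannot occur without the second. In our examples the second phase consists of a single value of $n$. We have not determined which other lengths it can have.

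Theorem \ref{theo:tail} concerns all kernels, since finite systems need no condition such as (\ref{eq:feller}). The kernel used to prove necessity does not satisfy (\ref{eq:feller}). Within the class (\ref{eq:feller}), or for kernels of finite range, condition (ii) remains sufficient, but we do not claim that it is necessary.

For the half-ladder we have proved $\nu_\infty\le\nu_\infty^*$. We do not know whether equality holds. If it does, then by coupling every configuration with infinitely many particles and infinitely many holes converges in law to this half-filled state.

\end{document}
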